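\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm,slashed}

\begin{document}

\title{A line-shape-independent test of the low-lying baryon $\Sigma^*(1/2^-)$ in the process $\Lambda_c^+\to\eta\pi^+\Lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evidence for a $\Sigma^*(1/2^-)$ near 1380~MeV in $\Lambda_c^+\to\eta\pi^+\Lambda$ comes from fits that prescribe the $a_0(980)$ and $\Lambda(1670)$ amplitudes and fix the $\Sigma^*$ mass and width. We show that these inputs are unnecessary. For any causal amplitude with finitely many partial waves in each channel, explicit moments of the Dalitz plot reduce to a sum over the $\pi^+\Lambda$ poles, with an exponentially small remainder. The $K^+\bar K^0$ cusp acts as a reference wave, so a $\Sigma^*(1/2^-)$ pole can be neither imitated nor hidden by the crossed channels. Ratios of moments give its mass and width. The $\Lambda$ polarization decides whether $J^P=1/2^-$, provided that both helicities contribute to the cusp. For finite samples we obtain a test with a universal asymptotic null distribution, whose sensitivity is optimal up to logarithms. The results are analytic, and their application to data remains to be done.
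\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The lightest baryons of negative parity are a long-standing difficulty for the three-quark picture. The $\Lambda(1405)$ is understood through meson-baryon dynamics, but its isovector counterpart is unsettled~\cite{review}. A broad $\Sigma^*(1/2^-)$ near 1380~MeV was proposed from $K^-p\to\Lambda\pi^+\pi^-$ data~\cite{Wu}. A chiral analysis at next-to-next-to-leading order finds a broad pole in that region and a narrower one near the $\bar KN$ threshold~\cite{Lu}.

The process $\Lambda_c^+\to\eta\pi^+\Lambda$ was suggested as a probe in Ref.~\cite{XieGeng}, and Belle has collected about $5\times10^4$ decays~\cite{Belle}. Lyu \textit{et al.}~\cite{Lyu24} fitted two Belle spectra without the state (Fit~A) and with it (Fit~B), finding $\chi^2/{\rm d.o.f.}=3.04$ and $1.83$. They also predicted distributions that distinguish these two fits. BESIII then reported evidence from an amplitude analysis, with a significance that falls from $6.1\sigma$ to $3.3\sigma$ when a nonresonant $\pi^+\eta$ term is allowed~\cite{BES}. Duan \textit{et al.}~\cite{Duan} restored the spin-flip part of the $\Sigma(1385)$ and described the BESIII spectra without the new state. A recent study with the spin flip again favors the state, and lowers $\chi^2/{\rm d.o.f.}$ for the Belle data from $4.88$ to $3.90$~\cite{Lyu26}.

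All these fits prescribe the $\pi^+\eta$ and $\eta\Lambda$ amplitudes, and those with the $\Sigma^*(1/2^-)$ fix its mass and width. A better fit may therefore reflect a defect of the crossed-channel model. Line shapes can be freed bin by bin, at the price of a large nonlinear fit with a chosen wave set and possible zero modes~\cite{Krinner}. The information carried by baryon spins in isobar models was studied in Ref.~\cite{Marangotto}.

In this work, we replace the comparison of two models by a criterion that holds for all causal crossed-channel line shapes and any finite set of partial waves, with arbitrary parity violation. It is linear in the measured distribution and needs no $\Lambda_c^+$ polarization. The mass, width and quantum numbers of the state become outputs. The key observation is that the three squared pair masses have a constant sum. Causality then gives one interference term analytic properties that no other term of the intensity shares.

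Several tools are borrowed. Recovering a wave from its interference with a reference is the idea of holography~\cite{Gabor}, and the phase sensitivity of threshold cusps is classical~\cite{cusp}. Our weights are Carleman quenching functions~\cite{Carleman}, related to the local Fourier analysis of causality in Ref.~\cite{BI}. To our knowledge, the separation of the Dalitz plot derived here and its consequences are new.

Section~\ref{sec2} derives the moment formula. Section~\ref{sec3} applies it to the $\Sigma^*(1/2^-)$, and Sec.~\ref{sec4} concludes.

\section{Formalism}\label{sec2}

We state the assumptions in Sec.~\ref{sec2a} and separate the intensity in Sec.~\ref{sec2b}. The moments are evaluated in Sec.~\ref{sec2c}, and their spin structure is given in Sec.~\ref{sec2d}.

\subsection{Decay amplitude and observables}\label{sec2a}

Let $P,M$ and $p,m$ be the momenta and masses of the $\Lambda_c^+$ and $\Lambda$. The variables $s=M^2_{\pi\Lambda}$, $t=M^2_{\pi\eta}$ and $u=M^2_{\eta\Lambda}$ obey
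\begin{equation}\label{stu}
s+t+u=M^2+m^2+m_\pi^2+m_\eta^2 .
\end{equation}
With $Q=p+p_\pi$, the most general amplitude is the $2\times2$ spin matrix
\begin{equation}\label{amp}
\mathcal T=\bar u(p)\left[A_1+A_2\slashed Q+(A_3+A_4\slashed Q)\gamma_5\right]u(P).
\end{equation}
We collect the $A_n$ in a column $A$.

Averaging over the orientation of the decay removes any $\Lambda_c^+$ polarization. The decay $\Lambda\to p\pi^-$ then gives access to four densities,
\begin{equation}\label{obs}
I_0={\rm Tr}\,\mathcal T\mathcal T^\dagger,\qquad
I_i={\rm Tr}\,(\bm\sigma\cdot\bm n_i\,\mathcal T\mathcal T^\dagger),
\end{equation}
where $\bm n_1=\bm p_\pi$, $\bm n_2=\bm p_\eta$ and $\bm n_3=\bm p_\pi\times\bm p_\eta$ in the $\Lambda$ rest frame. The ordinary Dalitz plot is $I_0$. The corresponding four-vectors $n_i$ are polynomial in the momenta, and only three momenta are independent. The Dirac traces therefore give
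\begin{equation}\label{K}
I_i=A^\dagger K_i(s,t)A,\qquad i=0,\dots,3,
\end{equation}
with matrices $K_i$ polynomial in $s$ and $t$. Sections~\ref{sec2b} and~\ref{sec2c} use no other property of $K_i$, so they also cover the scalar amplitude of Ref.~\cite{Lyu24}, for which $K=1$.

Choose a rectangle $[s_1,s_2]\times[t_1,t_2]$ inside the Dalitz plot, with $t_1<t_K<t_2$ and $\sqrt{t_K}=m_{K^+}+m_{K^0}$. Define
\begin{equation}\label{xy}
x=\ln\frac{s-s_1}{s_2-s},\qquad y=\ln\frac{t-t_1}{t_2-t}.
\end{equation}
Fix $0<\beta<\pi$. Let $L_s$ be the closure of the region $-\beta<{\rm Im}\,x<0$ in the $s$ plane, and $L_t$ that of $0<{\rm Im}\,y<\beta$ in the $t$ plane. Each is a lens bounded by the real interval and a circular arc, which is longer than the interval by the factor $\beta/\sin\beta$. The lens $L_s$ lies below the real axis and $L_t$ lies above it.

We make three assumptions.

\textit{(i) Causality.} The amplitude is $A=S+T+U$, with finite sums
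\begin{equation}\label{iso}
\begin{gathered}
S=\sum_j t^jS_j(s),\qquad T=\sum_j s^jT_j(t),\\
U=\sum_j t^jU_j(u).
\end{gathered}
\end{equation}
Each of $S_j,T_j,U_j$ is holomorphic in the upper half-plane of its variable and H\"older continuous up to the real interval covered by the rectangle. Equation~(\ref{iso}) is the form of isobar and Khuri-Treiman amplitudes~\cite{KT} with finitely many waves, so rescattering is allowed. Only the bounded parts of the half-planes reached by the contours below are needed. Remote artifacts of a parametrization do not matter.

\textit{(ii) The $K^+\bar K^0$ cusp.} On $[t_1,t_2]$,
\begin{equation}\label{cusp}
T=c\,\sqrt{t_K-t-i0}+\widetilde T,\qquad c=(c_1,0,c_3,0)^{\sf T}\neq0,
\end{equation}
where $\partial_t\widetilde T$ is absolutely continuous in $t$. This is the threshold law. A $K^+\bar K^0$ pair of spin $J$ produces a term $(t_K-t)^{J+1/2}$, so the square root belongs to $J=0$ alone. Its coefficient is thus $\bar u(c_1+c_3\gamma_5)u$ with unknown constants $c_1,c_3$. Higher waves and multimeson thresholds are smooth enough to be part of $\widetilde T$.

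\textit{(iii) The $\pi^+\Lambda$ poles.} The $S_j$ continue through $(s_1,s_2)$ into $L_s$, continuously up to its boundary, apart from finitely many simple interior poles $s_\nu$, each of definite $J^P$. We write
\begin{equation}
r_\nu(t)=\mathop{\rm Res}_{s=s_\nu}S,\quad x_\nu=x(s_\nu),\quad \beta_\nu=-{\rm Im}\,x_\nu<\beta .
\end{equation}
One pole, $s_R$, is the $\Sigma(1385)$. The question is whether there is another, $s_*$.

The $a_0(980)$, the $\Lambda(1670)$, other crossed-channel states and all nonresonant terms are otherwise unrestricted. No Breit-Wigner form is assumed in any channel.

\subsection{Separation of the interference terms}\label{sec2b}

Define the row $\bar S(s,t)=[S(\bar s,\bar t)]^\dagger$, and likewise $\bar T$ and $\bar U$. Their coefficient functions are holomorphic in the lower half-planes. We drop the index $i$ for the moment.

Consider first $\bar UKU$. Eliminating $s$ with Eq.~(\ref{stu}) writes it as a finite sum $\sum_jt^j\rho_j(u)$, with $\rho_j$ H\"older continuous on a real interval. Extend $\rho_j$ to a compactly supported H\"older function, and set
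\begin{equation}
\rho_j^\pm(u)=\pm\frac1{2\pi i}\int\frac{\rho_j(u')\,du'}{u'-u},\qquad \pm{\rm Im}\,u>0 .
\end{equation}
By the Plemelj-Privalov theorem~\cite{Musk}, these functions are continuous up to the real axis, where $\rho_j=\rho_j^++\rho_j^-$.

The nine terms of Eq.~(\ref{K}) can now be grouped as
\begin{equation}\label{split}
I=\bar TKS+X+Y,
\end{equation}
where
\begin{align}
X&=(\bar S+\bar T)K(T+U)+\sum_jt^j\rho_j^+(u),\\
Y&=\bar SKS+\bar UK(S+T)+\sum_jt^j\rho_j^-(u).
\end{align}

Keep $t$ real and move $s$ into $L_s$. Then $u$ moves into its \emph{upper} half-plane, so $\bar S$, $U$ and $\rho_j^+$ are holomorphic. The factors $T$, $\bar T$ and $K$ are polynomials in $s$. Hence $X$ is holomorphic in $s$ inside $L_s$.

Now keep $s$ real and move $t$ into $L_t$. Then $u$ moves into its \emph{lower} half-plane, so $T$, $\bar U$ and $\rho_j^-$ are holomorphic. The factors $S$, $\bar S$ and $K$ are polynomials in $t$. Hence $Y$ is holomorphic in $t$ inside $L_t$.

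Both continuations are continuous up to the boundary. Only $\bar TKS$ can obstruct both of them.

\subsection{Moments of the Dalitz plot}\label{sec2c}

Let $w(s)$ and $v(t)$ be holomorphic in neighborhoods of $L_s$ and $L_t$, with $v(t_K)=1$. For example, $w$ may be a polynomial and $v=1$. For $\tau>0$ define
\begin{equation}\label{mom}
\mu_i[w]=\int_{s_1}^{s_2}\!ds\int_{t_1}^{t_2}\!dt\;I_i\,w(s)v(t)\,e^{i\tau(y-x)} .
\end{equation}
The exponential is a pure phase on the rectangle. The factors $e^{-i\tau x}$ and $e^{i\tau y}$ are bounded by one in their lenses, so the corners do not obstruct contour deformations. On the arcs they have modulus $e^{-\beta\tau}$.

Insert Eq.~(\ref{split}). For $Y$, move the $t$ integral to the arc of $L_t$. For $X+\bar TKS$, move the $s$ integral to the arc of $L_s$, which picks up only the poles of $S$. This gives the main formula,
\begin{equation}\label{main}
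\boxed{\;\mu_i[w]=\sum_\nu w(s_\nu)\,C_{i\nu}(\tau)+\Delta_i\;}
\end{equation}
with coefficients that do not depend on $w$,
\begin{equation}\label{C}
C_{i\nu}=-2\pi i\,e^{-i\tau x_\nu}\!\int_{t_1}^{t_2}\!(\bar TK_i)(s_\nu,t)\,r_\nu(t)\,v\,e^{i\tau y}dt .
\end{equation}
The remainder obeys, for every $\tau>0$,
\begin{equation}\label{rem}
|\Delta_i|\le\frac{\beta}{\sin\beta}(s_2-s_1)(t_2-t_1)\,B_i\,\|w\|\|v\|\,e^{-\beta\tau}.
\end{equation}
The norms are maxima on the lenses. The constant $B_i$ is the maximum of $|X+\bar TK_iS|$ on its deformed contour plus that of $|Y|$ on its own. It is finite and independent of $\tau$. The whole $\eta\Lambda$ amplitude enters only through $\Delta_i$.

It remains to show that the $t$ integral in Eq.~(\ref{C}) is not itself exponentially small. Put $y_K=y(t_K)$, $y_K'=y'(t_K)$ and $\xi=y-y_K$, and define
\begin{equation}\label{Z}
Z_{i\nu}=c^\dagger K_i(s_\nu,t_K)\,r_\nu(t_K).
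\end{equation}
The integral is a Fourier transform in $\xi$. By Eq.~(\ref{cusp}), the transformed function, including the Jacobian $dt/dy$, is
\begin{equation}
Z_{i\nu}\,(y_K')^{-3/2}\sqrt{-\xi+i0}\;e^{-|\xi|}+g(\xi).
\end{equation}
Here $g'$ is absolutely continuous and $g''$ is integrable. Indeed, the subtraction leaves only terms of order $|\xi|^{3/2}$ from the square root, and $dt/dy$ decays exponentially together with its derivatives. Two integrations by parts show that $g$ contributes $O(\tau^{-2})$. For the first term,
\begin{align}
&\int\sqrt{-\xi+i0}\;e^{-|\xi|+i\tau\xi}d\xi\nonumber\\
&\quad=\frac{\sqrt\pi}{2}\left[(1+i\tau)^{-3/2}+i(1-i\tau)^{-3/2}\right]\nonumber\\
&\quad=\sqrt\pi\,e^{-3\pi i/4}\tau^{-3/2}+O(\tau^{-5/2}).
\end{align}
Therefore
\begin{equation}\label{asym}
C_{i\nu}=\frac{2\pi^{3/2}e^{3\pi i/4}}{(\tau y_K')^{3/2}}\,e^{i\tau(y_K-x_\nu)}\left[Z_{i\nu}+O(\tau^{-1/2})\right].
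\end{equation}
A pole with $Z_{i\nu}\ne0$ contributes at order $\tau^{-3/2}e^{-\beta_\nu\tau}$. This dominates the remainder because $\beta_\nu<\beta$.

\subsection{Spin structure of the pole terms}\label{sec2d}

In the $\pi^+\Lambda$ rest frame, let $\bm q$ and $\bm k$ be the $\pi^+$ and $\eta$ momenta, and $E$ and $E_c$ the $\Lambda$ and $\Lambda_c^+$ energies. Write $z=\hat{\bm q}\cdot\hat{\bm k}$, $\sigma_q=\bm\sigma\cdot\hat{\bm q}$, $\sigma_k=\bm\sigma\cdot\hat{\bm k}$, and
\begin{equation}
a=\frac{q}{E+m},\quad b=\frac{k}{E_c+M},\quad \mathcal N^2=(E+m)(E_c+M).
\end{equation}
Inserting Dirac spinors in Eq.~(\ref{amp}) gives
\begin{align}\label{two}
\mathcal T/\mathcal N={}&(A_1+\sqrt sA_2)+(A_1-\sqrt sA_2)\,ab\,\sigma_q\sigma_k\nonumber\\
&+(A_3+\sqrt sA_4)\,b\,\sigma_k+(A_3-\sqrt sA_4)\,a\,\sigma_q .
\end{align}

We continue these relations at $t=t_K$ to ${\rm Im}\,s<0$. The factors $a$, $b$, $\mathcal N$ and $1-b^2=2M/(E_c+M)$ are finite and nonzero there, since their zeros and singularities occur at real $s$. The Gram determinant $sq^2k^2(1-z^2)$ is quadratic in $s$, and its roots are the two real ends of the line $t=t_K$ in the Dalitz plot. It is therefore nonzero as well. Consequently the $\bm n_i$ are linearly independent, and $1,\sigma_k,\sigma_q,\sigma_q\sigma_k$ form a basis of the $2\times2$ matrices.

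Angular momentum along $\hat{\bm k}$ is conserved, so a pole with $J=l\pm1/2$ has two weak couplings, $g_0+g_1$ and $g_0-g_1$, not both zero. Its residue matrix is
\begin{equation}\label{res}
\begin{gathered}
\mathcal R_\nu=\Pi_{l\pm}\,(g_0+g_1\sigma_k),\\
\Pi_{l\pm}=\pm\left[P'_{l\pm1}(z)-P_l'(z)\,\sigma_q\sigma_k\right],
\end{gathered}
\end{equation}
with the usual partial-wave projectors~\cite{CGLN}. Consecutive $P_l'$ have no common zero, so $\mathcal R_\nu\neq0$. For $1/2^-$ one has $\Pi_{0+}=1$. For $3/2^+$ one has $\det\Pi_{1+}=1+3z^2$, which is nonzero at $s_R$ (Sec.~\ref{sec3d}).

The adjoint of the cusp matrix continues to
\begin{equation}
\begin{gathered}
\bar{\mathcal C}=\mathcal N(\bar c_1E_1+\bar c_3E_3),\\
E_1=1+ab\,\sigma_k\sigma_q,\qquad E_3=b\,\sigma_k+a\,\sigma_q .
\end{gathered}
\end{equation}
By Eqs.~(\ref{obs}) and~(\ref{K}), the $Z_{i\nu}$ are the traces of
\begin{equation}\label{Zmat}
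\mathcal Z_\nu=\mathcal R_\nu\,\bar{\mathcal C}
\end{equation}
with $1$ and $\bm\sigma\cdot\bm n_i$, evaluated at $(s_\nu,t_K)$. They determine $\mathcal Z_\nu$ completely.

Two properties will be used. First,
\begin{align}\label{four}
(g_0+g_1\sigma_k)\,\bar{\mathcal C}/\mathcal N={}&g_0\bar c_1E_1+g_0\bar c_3E_3\nonumber\\
&+g_1\bar c_1\,\sigma_kE_1+g_1\bar c_3\,\sigma_kE_3,
\end{align}
where $\sigma_kE_1=\sigma_k+ab\,\sigma_q$ and $\sigma_kE_3=b+a\,\sigma_k\sigma_q$. These four matrices are independent because $a(1-b^2)\ne0$. Hence $\mathcal Z_\nu\neq0$ for the $\Sigma(1385)$ and for every $1/2^-$ pole, whatever the weak couplings.

Second, using $2p\cdot P=M^2+m^2-t$,
\begin{equation}\label{det}
\det\bar{\mathcal C}=\bar c_1^2\left[(M+m)^2-t_K\right]-\bar c_3^2\left[(M-m)^2-t_K\right].
\end{equation}
This vanishes only when one of the two helicity amplitudes of the cusp is zero. Otherwise we call the cusp \emph{nondegenerate}, and then $\mathcal Z_\nu\ne0$ for poles of every $J^P$.

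\section{Results and discussions}\label{sec3}

\subsection{Existence, mass and width}\label{sec3a}

Taking $w=s-s_R$ removes the $\Sigma(1385)$ from Eq.~(\ref{main}). If it is the only pole, then
\begin{equation}\label{null}
\mu_i[s-s_R]=O(e^{-\beta\tau}),\qquad i=0,\dots,3 .
\end{equation}
If there is also a $\Sigma^*(1/2^-)$ at $s_*$, Eqs.~(\ref{asym}) and~(\ref{four}) give, for at least one $i$,
\begin{equation}\label{alt}
\lim_{\tau\to\infty}\tau^{3/2}e^{\beta_*\tau}\left|\mu_i[s-s_R]\right|>0 .
\end{equation}
These two behaviors are incompatible. Thus no choice of the crossed-channel amplitudes allowed by (i) and (ii) can imitate the state or conceal it. The case $i=0$ of Eq.~(\ref{null}) can be tested with the ordinary Dalitz plot alone.

For a nondegenerate cusp, Eq.~(\ref{null}) holds \emph{if and only if} $L_s$ contains no pole other than $s_R$. To see this, suppose that there are others, and select those with the smallest $\beta_\nu$. They have distinct ${\rm Re}\,x_\nu$. For some $i$, the sum $\sum_\nu(s_\nu-s_R)Z_{i\nu}e^{-i\tau{\rm Re}\,x_\nu}$ over them therefore has positive mean square in $\tau$. Then $e^{\beta\tau}\mu_i$ is unbounded.

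In the two-pole case, the same $C_{i*}$ appears for all $w$, and so
\begin{equation}\label{pole}
s_*=\frac{\mu_i[s(s-s_R)]}{\mu_i[s-s_R]}+O\!\left(\tau^{3/2}e^{-(\beta-\beta_*)\tau}\right)
\end{equation}
for any $i$ satisfying Eq.~(\ref{alt}). The pole mass and width follow from $\sqrt{s_*}=M_*-i\Gamma_*/2$.

Even $s_R$ need not be supplied. Take a linear combination of the $I_i$ for which both poles have nonzero $Z$, and let $m_n=\mu[s^n]$. Following Prony's method, form
\begin{equation}
D(\zeta)=\det\begin{pmatrix}1&\zeta&\zeta^2\\ m_0&m_1&m_2\\ m_1&m_2&m_3\end{pmatrix}.
\end{equation}
The pole terms give $D=C_RC_*(s_R-s_*)^2(\zeta-s_R)(\zeta-s_*)$. The remainders change the coefficients by $O[(|C_R|+|C_*|)e^{-\beta\tau}]$, which is $o(|C_RC_*|)$. The roots of $D$ thus converge to both pole positions.

\subsection{Spin and parity}\label{sec3b}

Assume two poles and a nondegenerate cusp, and leave the $J^P$ of $s_*$ open. By Eq.~(\ref{asym}), the limiting ratios of the four $\mu_i[s-s_*]$ give $\mathcal Z_R$ up to a factor. Those of $\mu_i[s-s_R]$ give $\mathcal Z_*$ in the same way.

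The $\Sigma(1385)$ calibrates the reference wave. Expanding $\Pi_{1+}^{-1}\mathcal Z_R$ in the basis of Eq.~(\ref{four}) yields the ratio $\bar c_1:\bar c_3$. This ratio does not depend on $s$, so it also fixes $\bar{\mathcal C}$ at $s_*$. Up to a factor we obtain the whole residue,
\begin{equation}\label{R}
\mathcal R_*=\mathcal Z_*\bar{\mathcal C}^{-1}=f_1+f_2\,\sigma_q\sigma_k+f_3\,\sigma_k+f_4\,\sigma_q .
\end{equation}

According to Eq.~(\ref{res}), $(f_2,f_4)=\mp P_l'(z_*)\,(g_0,g_1)$, where $z_*=z(s_*,t_K)$. For $l\ge1$ the polynomial $P_l'$ has no nonreal zeros, whereas $P_0'=0$. Hence, whenever ${\rm Im}\,z_*\neq0$,
\begin{equation}\label{JP}
J^P=\tfrac12^-\quad\Longleftrightarrow\quad f_2=f_4=0 .
\end{equation}
The condition on $z_*$ holds at the proposed pole (Sec.~\ref{sec3d}). Equation~(\ref{JP}) separates $1/2^-$ from every other assignment. This includes $1/2^+$, which also decays isotropically but has $f_1=f_3=0$.

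\subsection{Finite samples}\label{sec3c}

Consider $N$ independent signal events in the rectangle, recorded with an ideal detector, and normalize the integral of $I_0$ to one. Let $\hat{\bm p}$ be the proton direction in the $\Lambda$ rest frame and $\alpha_\Lambda$ the $\Lambda$ decay asymmetry. Choose $w\not\equiv0$ with $w(s_R)=0$, and give each event the weights
\begin{equation}
W_i=o_i\,w\,v\,e^{i\tau(y-x)},\quad o_0=1,\quad o_i=\frac{3\,\bm n_i\cdot\hat{\bm p}}{\alpha_\Lambda}.
\end{equation}
Their means are $\mu_i[w]$. With $V_i=\sum W_i$ and $G_{ij}=\sum W_i\overline{W}_j$, summed over events, define
\begin{equation}\label{chi}
\chi^2=2\,V^\dagger G^{-1}V,\qquad \tau=\frac{\ln(N\ln N)}{2\beta}.
\end{equation}

\textit{Null distribution.} If $s_R$ is the only pole, Eq.~(\ref{rem}) gives $\sqrt N\mu_i=O[(\ln N)^{-1/2}]\to0$. The weights are bounded uniformly in $\tau$. The matrix $\langle W_i\overline W_j\rangle$ is independent of $\tau$, and it is positive definite because the $o_i$ are independent functions of $\hat{\bm p}$. Also $\langle W_iW_j\rangle\to0$ by the Riemann-Lebesgue lemma. By the Lindeberg central limit theorem, $V/\sqrt N$ tends to a circular complex Gaussian, and $G/N$ tends to its covariance. Therefore Eq.~(\ref{chi}) tends to a $\chi^2$ distribution with eight degrees of freedom, or two if only $i=0$ is used. This limit is the same for all crossed-channel amplitudes, and $B_i$ need not be known.

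\textit{Sensitivity.} Add to a null amplitude $A^{(0)}$ a $1/2^-$ term $\epsilon\,r(s)/(s-s_*)$, with $w(s_*)\neq0$ and $r(s_*)\ne0$. Put
\begin{equation}
\delta=\tfrac12\left(1-\beta_*/\beta\right)>0 .
\end{equation}
The coefficient $C_{i*}$ is linear in $\epsilon$, up to the normalization of $I_0$, and $B_i$ stays bounded. Equation~(\ref{asym}) gives, for some $i$,
\begin{equation}
\sqrt N|\mu_i|\ge{\rm const}\times\epsilon\,N^\delta(\ln N)^{-2}-o(1).
\end{equation}
The fluctuations of $V/\sqrt N$ remain bounded. The state is thus detected with probability tending to one whenever $\epsilon N^{\delta}(\ln N)^{-2}\to\infty$, and in particular for any fixed coupling.

\textit{Optimality.} Under (i)--(iii), no analysis of the same events can improve the exponent $\delta$. We use Le Cam's two-point argument~\cite{Tsybakov}. Take $A^{(0)}$ with $I_0>0$ on the rectangle, and
\begin{equation}
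\begin{gathered}
r(s)=(s-s_1)(s_2-s)\,(\sqrt s,1,0,0)^{\sf T},\\
\epsilon=(N\ln N)^{-\delta}=e^{-(\beta-\beta_*)\tau}.
\end{gathered}
\end{equation}
By Eq.~(\ref{two}), $r$ is a pure $1/2^-$ wave. Compare $A^{(0)}+\epsilon r/(s-s_*)$ with
\begin{equation}
A'=A^{(0)}+\frac{\epsilon\,r(s)}{s-s_*}\left[1-e^{i\tau(x-x_*)}\right].
\end{equation}
The bracket cancels the pole. Moreover, $\epsilon|e^{i\tau(x-x_*)}|=e^{-\tau(\beta+{\rm Im}\,x)}$ is at most one in $L_s$ and in the upper half-plane. So $A'$ is a null amplitude obeying (i)--(iii), with $B_i$ bounded uniformly in $N$.

On the rectangle the two amplitudes differ by $O[(N\ln N)^{-1/2}]$. Both event densities are bounded below, since $|\alpha_\Lambda|<1$. The relative entropy of the two samples is then $O(1/\ln N)$, and by Pinsker's inequality their total variation distance tends to zero. A test that keeps its significance level on uniformly bounded null amplitudes therefore has asymptotically no power beyond that level at this $\epsilon$. Equation~(\ref{chi}) reaches this limit up to a power of $\ln N$.

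\subsection{Numerical values and limitations}\label{sec3d}

The propagators of Ref.~\cite{Lyu24}, with masses and widths $(1382.8,36)$~MeV and $(1380,120)$~MeV, have poles at
\begin{equation}
s_R=1.912-0.050i,\qquad s_*=1.904-0.166i
\end{equation}
in GeV$^2$. On the line $\sqrt{t_K}=991.3$~MeV,
\begin{align}\label{qk}
\bm q\cdot\bm k={}&\frac{(s+m_\pi^2-m^2)(M^2-m_\eta^2-s)}{4s}\nonumber\\
&+\frac{m_\pi^2+m_\eta^2-t_K}{2}.
\end{align}
This gives $z_R\simeq-0.31-0.06i$ and $z_*\simeq-0.25-0.17i$. The two kinematic conditions used above, $1+3z_R^2\ne0$ and ${\rm Im}\,z_*\neq0$, are satisfied.

Table~\ref{tab} lists two possible rectangles. The allowed range of $M_{\pi\eta}$ is 705--1043~MeV at $M_{\pi\Lambda}=1320$~MeV and 789--1103~MeV at $1670$~MeV. Both rectangles therefore lie inside the convex Dalitz region.

\begin{table}[htbp]
\caption{\label{tab}Damping exponents for two windows, each used with $810\le M_{\pi\eta}\le1040$~MeV.}
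\begin{ruledtabular}
\begin{tabular}{cccc}
$M_{\pi\Lambda}$ (MeV)&$\beta_R$&$\beta_*$&$\delta$ for $\beta\to\pi$\\ \hline
1320--1670&0.34&0.98&0.34\\
1335--1435&0.69&1.75&0.22
\end{tabular}
\end{ruledtabular}
\end{table}

For the scalar amplitude of Ref.~\cite{Lyu24}, $Z_\nu=\bar c\,r_\nu(t_K)$ and the cusp strength cancels in the ratio. Equation~(\ref{qk}) gives $|\bm q\cdot\bm k|=0.0607$~GeV$^2$ at $s_R$. The Fit~B couplings then imply
\begin{equation}
\left|\frac{Z_*}{Z_R}\right|=\frac{1.506\times1.380\times0.120}{0.804\times0.0607}\simeq5.1 .
\end{equation}
The ratio is zero for Fit~A. It stays zero under every modification of the $a_0(980)$, $\Lambda(1670)$ and nonresonant terms allowed by (i)--(iii) that adds no $\pi^+\Lambda$ pole.

The following estimate indicates the statistics required; it is not part of the proofs. Take scalar terms $H\gamma_*/(s-s_*)$ and $F\gamma_a/(t-t_a)$, with $t_a=(0.98-0.074i)$~GeV$^2$, $\gamma_*=-{\rm Im}\,s_*$ and $\gamma_a=-{\rm Im}\,t_a$. Use the wide window and
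\begin{equation}
w=\frac{s-s_R}{(s-\bar s_R)(s-\bar s_*)},\qquad v\propto\frac1{t-t_a}.
\end{equation}
Keeping only the double residue, the expected excess of $\chi^2$ from $I_0$ is
\begin{equation}
\frac{2\pi^4\gamma_*\gamma_a\,n}{(\pi-\beta_*)(\pi-\beta_a)}\,\frac{|HF|^2}{\bar I^{\,2}}\left|\frac{s_*-s_R}{s_*-\bar s_R}\right|^2e^{-2(\beta_*+\beta_a)\tau}.
\end{equation}
Here $\beta_a={\rm Im}\,y(\bar t_a)=0.85$, while $n$ and $\bar I$ are the event density and the intensity averaged with $|wv|^2$. For a Belle-like $n=5\times10^4$~GeV$^{-4}$ and an illustrative $|HF|=\bar I/2$, the excess is about 45 at $\tau=1$ and 7 at $\tau=1.5$. Existing data should thus reach moderate $\tau$, while $\tau\gtrsim2$ calls for Belle~II statistics.

There are three limitations. First, $B_i$ involves the amplitude at complex masses, and we have not evaluated it. The $\chi^2$ law is asymptotic, so the remainder must be assessed at the $\tau$ actually used. Efficiency, background and mass resolution must also be included.

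Second, assumption (iii) excludes $\pi^+\Lambda$ branch points from the lens. The wide window tests the hypothesis of Refs.~\cite{Lyu24,Duan,Lyu26}, whose $\pi^+\Lambda$ terms have no thresholds. A signal there could also come from the $\bar KN$ cusp. The narrow window lies between the $\pi\Sigma$ and $\bar K^0p$ thresholds and avoids this ambiguity. Like those works, we neglect the $\pi\pi\Lambda$ channel and $\pi^+\Lambda$ triangle singularities in $L_s$. If they are kept, a violation of Eq.~(\ref{null}) still proves that $S$ is singular somewhere other than at $s_R$, because Eq.~(\ref{split}) uses only (i).

Third, the inversion in Eq.~(\ref{R}) becomes poorly conditioned if one helicity dominates the cusp. This affects the spin-parity test, but not the validity of Eqs.~(\ref{null})--(\ref{pole}).

\section{Conclusions}\label{sec4}

Previous evidence for the $\Sigma^*(1/2^-)$ in $\Lambda_c^+\to\eta\pi^+\Lambda$ compares particular amplitude models. We have shown that causality isolates one $\pi^+\Lambda$--$\pi^+\eta$ interference term from the rest of the Dalitz plot. The moments of Eq.~(\ref{mom}) then reduce to a sum over $\pi^+\Lambda$ poles, and the $K^+\bar K^0$ cusp guarantees that a $1/2^-$ pole contributes.

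Under assumptions (i)--(iii), this yields a criterion for the existence of the state, a formula for its mass and width, and, for a nondegenerate cusp, a test of $J^P=1/2^-$. None of them requires a model of the $a_0(980)$ or the $\Lambda(1670)$. The associated statistical test has the best possible sensitivity exponent in this class.

We have not analyzed data and do not claim that the state exists. The moments are weighted sums over events, and they can be evaluated with the Belle, Belle~II and BESIII samples.

\end{document}
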